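\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\module}{mod}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\K{\mathcal{K}}
\def\P{\mathcal{P}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\Z{\mathcal{Z}}
\def\W{\mathsf{W}}
\def\sT{\mathsf{T}}
\def\sF{\mathsf{F}}
\def\BB{\mathbb{B}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\UU{\mathbb{U}}
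\def\VV{\mathbb{V}}
\def\X{\mathbb{X}}
\def\Y{\mathbb{Y}}

\begin{document}

\title[The Buan--Marsh bijection]{A short proof of the Buan--Marsh bijection for signed $\tau$-exceptional sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buan and Marsh showed that, over any finite dimensional algebra, the ordered support $\tau$-rigid objects of a given length correspond bijectively to the signed $\tau$-exceptional sequences of that length. We give a short, self-contained proof. The bijection comes from reflecting projective presentations, term by term, into a $\tau$-perpendicular category, and the main step is to compute two homology modules of one mapping cone. Neither $\tau$-tilting reduction nor silting reduction is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

An exceptional sequence over a hereditary algebra can be built from right to left: one chooses an exceptional module, passes to its perpendicular category, and repeats~\cite{cb,r}. Igusa and Todorov~\cite{it} allowed the relatively projective terms to carry a sign, and matched the resulting sequences with ordered partial cluster-tilting objects. Buan and Marsh~\cite{bm} extended both the definition and the bijection to all finite dimensional algebras, using the $\tau$-tilting theory of Adachi, Iyama and Reiten~\cite{air} and the $\tau$-perpendicular categories $J(\U)$ of Jasso~\cite{jasso}. Their theorem underlies the construction of the $\tau$-cluster morphism category~\cite{bm2,bh}.

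The substance of the theorem is a reduction statement: the support $\tau$-rigid objects compatible with $\U$ correspond, summand by summand, to the support $\tau$-rigid objects of $J(\U)$. The proof in~\cite{bm} first matches the summands of the Bongartz and co-Bongartz complements of $\U$. It then defines the correspondence in five cases and checks compatibility for pairs of cases, appealing to Jasso's reduction theorem. B{\o}rve~\cite{borve} obtained the correspondence from the silting reduction of Iyama and Yang~\cite{iy}, and Nonis~\cite{nonis} from a reduction theorem for $0$-Auslander extriangulated categories. These treatments are uniform, but they rest on a general reduction theory, and they must then compare the reduced category with $J(\U)$.

The aim of this note is to prove the theorem directly. Every projective module $P$ has a universal map $P\to LP$ to an object of $J(\U)$, and we apply $L$ to both terms of a projective presentation. One computation (Lemma~\ref{key}) shows that, on presentations compatible with $\U$, this functor is full and preserves extension groups. Two approximation triangles then determine the objects it kills and the objects it reaches. The argument has no case distinctions and forms no quotient category. It uses no theorem of $\tau$-tilting or silting theory, not even a count of the summands of a $\tau$-tilting module. Its inputs are the definition of $\tau$, the Krull--Schmidt property and elementary homological algebra.

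The closest earlier work is that of Fei~\cite{fei}. For a rigid presentation, he gives a formula for the left adjoint to the inclusion of its perpendicular category, and a bijection between the presentations in that category and the presentations, rigid or not, which are compatible with the given one. We therefore claim novelty neither for the use of the left adjoint nor for the bijection in Proposition~\ref{reduction}. What we offer is the short proof through Lemma~\ref{key}. We have not made a line-by-line comparison with~\cite{fei}, and individual steps may have counterparts there. The construction of $L$ itself is classical. It combines the universal extension of Bongartz~\cite{bongartz} with a torsion-free quotient, as in~\cite{gl,jasso,amv}. The material in Sections~\ref{sec-two} and~\ref{sec-ref} is known, and is proved here so that the whole argument can be seen.

Section~\ref{sec-not} contains the definitions and the statement of the theorem, and Section~\ref{sec-two} translates them into the language of $2$-term complexes. The functor $L$ is constructed in Section~\ref{sec-ref} and studied in Section~\ref{sec-red}. In Section~\ref{sec-main} we deduce the theorem and check that our bijection is that of~\cite{bm}. Two examples follow in Section~\ref{sec-ex}.

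\section{Notation and main result}\label{sec-not}

Throughout, $\Lambda$ is a finite dimensional algebra over an arbitrary field, with $n$ simple modules up to isomorphism. We write $\module\Lambda$ for its category of finite dimensional modules, $\P(\Lambda)$ for the subcategory of projectives, and $\tau$ for the Auslander--Reiten translate. Subcategories are full, and bijections are between isomorphism classes. A subcategory of $\module\Lambda$ is \emph{wide} if it is closed under kernels, cokernels and extensions.

For an object $X$, the summands of finite sums of copies of $X$ form the subcategory $\add X$. For a module $M$, the factors of modules in $\add M$ form the subcategory $\Gen M$. We put $M^\perp=\{N\mid\Hom(M,N)=0\}$ and define ${}^\perp M$ dually. For a wide subcategory $\W$, let $\C(\W)=\W\amalg\W[1]$, viewed inside $D^b(\module\Lambda)$, and let $\C(\Lambda)=\C(\module\Lambda)$.

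The next two definitions are those of \cite[Section 1]{bm}.

\begin{definition}
An object $\U=M\amalg P[1]$ of $\C(\Lambda)$ is \emph{support $\tau$-rigid} if $P$ is projective and $\Hom(M,\tau M)=0=\Hom(P,M)$. In this case we set
$$J(\U)=M^\perp\cap{}^\perp(\tau M)\cap P^\perp .$$
An \emph{ordered support $\tau$-rigid object} of length $t$ is a tuple $(\T_1,\dots,\T_t)$ of pairwise non-isomorphic indecomposable objects of $\C(\Lambda)$ whose sum is support $\tau$-rigid. For $t=n$ it is an \emph{ordered support $\tau$-tilting object}.
\end{definition}

The category $J(\U)$ is wide and is equivalent to the module category of a finite dimensional algebra~\cite{jasso,bst,dirrt}. We reprove this in Lemmas~\ref{basic} and~\ref{reflect}. All of the above notions therefore make sense in $\C(J(\U))$, where they refer to the projectives and the translate of $J(\U)$.

\begin{definition}
A tuple $(\U_1,\dots,\U_t)$ of indecomposable objects of $\C(\Lambda)$ is a \emph{signed $\tau$-exceptional sequence} if $\U_t$ is support $\tau$-rigid and, when $t>1$, the tuple $(\U_1,\dots,\U_{t-1})$ is a signed $\tau$-exceptional sequence in $\C(J(\U_t))$. It is \emph{complete} if $t=n$.
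\end{definition}

We shall prove the following.

\begin{theorem}[{\cite[Theorem 5.4]{bm}}]\label{main}
For every finite dimensional algebra $\Lambda$ and every $t\geq1$, the ordered support $\tau$-rigid objects of length $t$ in $\C(\Lambda)$ are in bijection with the signed $\tau$-exceptional sequences of length $t$ in $\C(\Lambda)$.
\end{theorem}

The case $t=n$ reads as follows.

\begin{corollary}
The ordered support $\tau$-tilting objects in $\C(\Lambda)$ are in bijection with the complete signed $\tau$-exceptional sequences in $\C(\Lambda)$.
\end{corollary}

\section{2-term objects}\label{sec-two}

Let $\K=K^b(\P(\Lambda))$, a Hom-finite Krull--Schmidt triangulated category. For $\X$ in $\K$ and any bounded complex of modules $\CC$, the space $\Hom(\X,\CC)$ of chain maps up to homotopy is also the space of morphisms in $D^b(\module\Lambda)$. A \emph{$2$-term object} is an object of $\K$ of the form $\X=(X^{-1}\to X^0)$. It is \emph{rigid} if $\Hom(\X,\X[1])=0$.

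For a $2$-term object $\X$ and a module $N$, the differential induces a map
\begin{equation}\label{test}
\Hom(X^0,N)\longrightarrow\Hom(X^{-1},N).
\end{equation}
Let $\sT(\X)$, $\sF(\X)$ and $J(\X)$ consist of the modules $N$ for which this map is surjective, injective and bijective, respectively. The kernel of~\eqref{test} is $\Hom(H^0(\X),N)$, so $\sF(\X)=H^0(\X)^\perp$. The following lemma is standard; compare~\cite{hkm}.

\begin{lemma}\label{basic}
Let $\X$ be a $2$-term object.
\begin{itemize}
\item[(a)] The subcategory $\sT(\X)$ is closed under factors and extensions, and $J(\X)$ is wide.
\item[(b)] For a bounded complex $\CC$ and an integer $i$, we have $\Hom(\X,\CC[i])=0$ if and only if $H^{i-1}(\CC)\in\sT(\X)$ and $H^i(\CC)\in\sF(\X)$.
\item[(c)] For a $2$-term object $\Y$, we have $\Hom(\X,\Y[1])=0$ if and only if $H^0(\Y)\in\sT(\X)$.
\end{itemize}
\end{lemma}

\begin{proof}
The map~\eqref{test} is a morphism between exact functors of $N$, so (a) follows from the snake lemma and the five lemma. Applying $\Hom(\ ,\CC[i])$ to the triangle $X^{-1}\to X^0\to\X\to$ shows that $\Hom(\X,\CC[i])$ is an extension of the kernel of~\eqref{test} for $N=H^i(\CC)$ by its cokernel for $N=H^{i-1}(\CC)$. This gives (b), and (c) is a special case.
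\end{proof}

For $\U=M\amalg P[1]$ with $P$ projective, let $\PP_\U=\PP_M\amalg P[1]$, where $\PP_M$ is the minimal projective presentation of $M$. Up to isomorphism in $\K$, each $2$-term object has this form for exactly one $\U$. The correspondence respects direct sums, and hence indecomposability.

\begin{lemma}[{cf.\ \cite[Section 3]{air}}]\label{dictionary}
The object $\U$ is support $\tau$-rigid if and only if $\PP_\U$ is rigid, and then $J(\U)=J(\PP_\U)$.
\end{lemma}

\begin{proof}
Write $\PP_M=(P^{-1}\to P^0)$. By definition $\tau M$ is the kernel of $\nu P^{-1}\to\nu P^0$, where $\nu$ is the Nakayama functor. As $\Hom(N,\nu P^i)$ is naturally dual to $\Hom(P^i,N)$, the space $\Hom(N,\tau M)$ is dual to the cokernel of~\eqref{test} for $\X=\PP_M$. Hence $\sT(\PP_\U)={}^\perp(\tau M)\cap P^\perp$, while $\sF(\PP_\U)=M^\perp$. Now apply Lemma~\ref{basic}(c).
\end{proof}

\section{Reflection}\label{sec-ref}

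In this section and the next, $\UU$ is a fixed rigid $2$-term object. We put
$$M=H^0(\UU),\qquad \W=J(\UU)=\sT(\UU)\cap M^\perp .$$
By Lemma~\ref{basic}(a) and (c), any $2$-term object $\X$ satisfies
\begin{equation}\label{gen}
\Hom(\X,\UU[1])=0\ \Longrightarrow\ \Gen M\subseteq\sT(\X).
\end{equation}
This applies in particular to $\X=\UU$. For a module $A$, let $t(A)\in\Gen M$ be the sum of the images of all maps $M\to A$, and let $f(A)=A/t(A)$.

\begin{lemma}\label{trace}
Let $A$ be in $\sT(\UU)$. Then $f(A)$ is in $\W$, and every map from $A$ to a module in $\W$ factors uniquely through $A\to f(A)$. In particular, if $\Hom(A,\W)=0$, then $A$ is in $\Gen M$.
\end{lemma}

\begin{proof}
The factor $f(A)$ is in $\sT(\UU)$. By~\eqref{gen} so is $t(A)$, and hence the snake lemma shows that $\Hom(M,A)\to\Hom(M,f(A))$ is surjective. This map is zero by the definition of $t(A)$. So $f(A)$ is in $M^\perp$, and thus in $\W$. Any map from $A$ to a module in $M^\perp$ vanishes on $t(A)$, and the remaining claims follow.
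\end{proof}

For a projective module $P$, complete a right $\add\UU$-approximation $\UU'\to P[1]$ to a triangle
\begin{equation}\label{bongartz}
P\to\BB_P\to\UU'\to P[1].
\end{equation}
Then $\BB_P$ is $2$-term, and
\begin{equation}\label{Bcompatible}
\Hom(\UU,\BB_P[1])=0=\Hom(\BB_P,\UU[1]).
\end{equation}
Indeed, $\Hom(\UU,\UU')\to\Hom(\UU,P[1])$ is surjective, $\UU$ is rigid, and $\Hom(P,\UU[1])=0$. In particular $H^0(\BB_P)$ lies in $\sT(\UU)$. We define
$$LP=f(H^0(\BB_P))\in\W,$$
and let $\eta_P$ be the composite $P\to H^0(\BB_P)\to LP$.

\begin{lemma}\label{reflect}
For every $N$ in $\W$, the map $\eta_P$ induces a bijection $\Hom(LP,N)\to\Hom(P,N)$, and $\Ext^1_\Lambda(LP,N)=0$. The module $L\Lambda$ is a projective generator of $\W$, so $\W\simeq\module\Gamma$ for a finite dimensional algebra $\Gamma$.
\end{lemma}

\begin{proof}
We have $\Hom(\UU',N)=0=\Hom(\UU',N[1])$ by Lemma~\ref{basic}(b). So Lemma~\ref{trace} and the triangle~\eqref{bongartz} give
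$$\Hom(LP,N)\simeq\Hom(H^0(\BB_P),N)\simeq\Hom(\BB_P,N)\simeq\Hom(P,N).$$
Thus $\Hom(LP,\ )$ is exact on $\W$, that is, $LP$ is projective in $\W$. As $\W$ is closed under extensions, $\Ext^1_\Lambda(LP,N)=0$. An epimorphism $\Lambda^m\to N$ factors through $(L\Lambda)^m$, so $L\Lambda$ is a generator, and we can take $\Gamma=\End(L\Lambda)^{\mathrm{op}}$.
\end{proof}

Let $\P(\W)$ be the category of projective objects of $\W$, and put $\K_\W=K^b(\P(\W))$. The universal property makes $L$ an additive functor $\P(\Lambda)\to\P(\W)$, with $\eta$ natural. Applying it termwise gives a triangle functor
$$L\colon\K\longrightarrow\K_\W$$
and natural chain maps $\eta_\X\colon\X\to L\X$. We write $\Hom_\W$ for morphisms in $\K_\W$. By Lemma~\ref{reflect}, composition with $\eta_\X$ is a bijection on chain maps and on homotopies, so
\begin{equation}\label{adjoint}
\Hom_\W(L\X,\VV)\simeq\Hom(\X,\VV)\qquad\text{for $\X$ in $\K$ and $\VV$ in $\K_\W$.}
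\end{equation}
If $\X$ is $2$-term, then $L\X$ is zero in $\K_\W$ exactly when its differential is invertible. By Lemma~\ref{reflect} and Yoneda's lemma in $\W$, this gives
\begin{equation}\label{zero}
L\X=0\iff\W\subseteq J(\X).
\end{equation}
In particular, $L\UU=0$.

\section{Reduction}\label{sec-red}

Let $\Z$ be the subcategory of $2$-term objects $\X$ of $\K$ with
$$\Hom(\X,\UU[1])=0=\Hom(\UU,\X[1]).$$
It is closed under direct summands. The goal of this section is the following statement; compare~\cite{fei}.

\begin{proposition}\label{reduction}
The functor $L$ induces a bijection from the indecomposable objects of $\Z$ not in $\add\UU$ to the indecomposable $2$-term objects of $\K_\W$. Moreover, $\Hom(\X,\Y[1])\simeq\Hom_\W(L\X,L\Y[1])$ for all $\X,\Y$ in $\Z$.
\end{proposition}

We need two lemmas, of which the first is the main step.

\begin{lemma}\label{key}
Let $\X$ and $\Y$ be $2$-term objects with $\Hom(\X,\UU[1])=0$ and $\Hom(\UU,\Y[1])=0$. Then $L$ induces a surjection $\Hom(\X,\Y)\to\Hom_\W(L\X,L\Y)$ and a bijection $\Hom(\X,\Y[1])\to\Hom_\W(L\X,L\Y[1])$.
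\end{lemma}

\begin{proof}
Let $\CC=(C^{-2}\to C^{-1}\to C^0)$ be the mapping cone of $\eta_\Y\colon\Y\to L\Y$, so that $C^0=LY^0$. Under~\eqref{adjoint}, the two maps in question become the maps induced by $\eta_\Y$ in the exact sequence
\begin{multline*}
\Hom(\X,\Y)\to\Hom(\X,L\Y)\to\Hom(\X,\CC)\\
\to\Hom(\X,\Y[1])\to\Hom(\X,L\Y[1])\to\Hom(\X,\CC[1]).
\end{multline*}
So we must show that $\Hom(\X,\CC)=0=\Hom(\X,\CC[1])$. By Lemma~\ref{basic}(b) and~\eqref{gen}, it is enough to prove that
$$H^0(\CC)=0\qquad\text{and}\qquad H^{-1}(\CC)\in\Gen M.$$
We use two observations.
\begin{itemize}
\item[(i)] We have $\Hom(\UU,L\Y)\simeq\Hom_\W(L\UU,L\Y)=0$ and $\Hom(\UU,\Y[1])=0$. Hence $\Hom(\UU,\CC)=0$, which means that $H^{-1}(\CC)\in\sT(\UU)$ and $H^0(\CC)\in\sF(\UU)$.
\item[(ii)] For $N$ in $\W$, the map $\eta_\Y$ becomes an isomorphism of complexes when $\Hom(\ ,N)$ is applied termwise. Hence the sequence
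$$0\to\Hom(C^0,N)\to\Hom(C^{-1},N)\to\Hom(C^{-2},N)$$
is exact.
\end{itemize}
The module $H^0(\CC)$ is a factor of $C^0\in\sT(\UU)$, so it lies in $\W$ by (i). By (ii) it has no non-zero map to a module in $\W$. Thus $H^0(\CC)=0$.

Setting $E=\coker(C^{-2}\to C^{-1})$, we now have an exact sequence
$$0\to H^{-1}(\CC)\to E\to C^0\to0.$$
For $N$ in $\W$, the map $\Hom(C^0,N)\to\Hom(E,N)$ is bijective by (ii), and $\Ext^1_\Lambda(C^0,N)=0$ by Lemma~\ref{reflect}. Hence $\Hom(H^{-1}(\CC),N)=0$. By (i) and Lemma~\ref{trace}, the module $H^{-1}(\CC)$ is in $\Gen M$.
\end{proof}

\begin{lemma}\label{kernel-image}
\begin{itemize}
\item[(a)] If $\X$ is in $\Z$ and $L\X=0$, then $\X$ is in $\add\UU$.
\item[(b)] Each $2$-term object of $\K_\W$ is a direct summand of $L\X$ for some $\X$ in $\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\W\subseteq J(\X)$ by~\eqref{zero}, and $\Gen M\subseteq\sT(\X)$ by~\eqref{gen}. By Lemma~\ref{trace}, each module in $\sT(\UU)$ is an extension of a module in $\W$ by one in $\Gen M$. Therefore $\sT(\UU)\subseteq\sT(\X)$.

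Complete a right $\add\UU$-approximation of $\X$ to a triangle
$$\VV\to\UU'\to\X\to\VV[1].$$
As $\UU$ is rigid, $\Hom(\UU,\VV[1])=0$. So $H^0(\VV)\in\sT(\UU)\subseteq\sT(\X)$ and $H^1(\VV)\in\sF(\UU)$. Since $H^1(\VV)$ is a factor of $H^0(\X)\in\sT(\UU)$, it lies in $\W\subseteq\sF(\X)$. Lemma~\ref{basic}(b) now gives $\Hom(\X,\VV[1])=0$, so the triangle splits and $\X$ is a summand of $\UU'$.

(b) Every object of $\P(\W)$ is a summand of some $LP$. After adding stalk complexes in degrees $-1$ and $0$, we may thus assume that the given object is the cone of a map $d\colon LP'\to LP$, with $P$ and $P'$ in $\P(\Lambda)$. Since $L\UU=0$, the triangle~\eqref{bongartz} gives an isomorphism $LP\simeq L\BB_P$ in $\K_\W$. By~\eqref{Bcompatible}, Lemma~\ref{key} applies to the pair $P',\BB_P$. So the composite of $d$ with this isomorphism equals $La$ for some $a\colon P'\to\BB_P$.

Choose a left $\add\UU$-approximation $b\colon P'\to\UU''$, and form the triangle
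$$P'\xrightarrow{\binom{a}{b}}\BB_P\amalg\UU''\to\X\to P'[1].$$
Then $\X$ is $2$-term, and $L\X$ is isomorphic to the cone of $d$, because $L\UU''=0$. The object $\BB_P\amalg\UU''$ is in $\Z$ by~\eqref{Bcompatible}. Hence $\Hom(\UU,\X[1])=0$, since $\Hom(\UU,P'[2])=0$. Also $\Hom(\X,\UU[1])=0$, since every map $P'\to\UU$ factors through $b$. So $\X$ is in $\Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction}]
Lemma~\ref{key} gives the last assertion, and shows that $L$ is full on $\Z$. Let $\X$ and $\Y$ be indecomposable objects of $\Z$ not in $\add\UU$. By Lemma~\ref{kernel-image}(a) we have $L\X\neq0$. So $\End_\W(L\X)$ is a non-zero factor of the local algebra $\End(\X)$, and $L\X$ is indecomposable.

If $L\X\simeq L\Y$, lift an isomorphism and its inverse to maps $a\colon\X\to\Y$ and $b\colon\Y\to\X$. Then $ba$ and $ab$ are not nilpotent, so they are invertible, and $\X\simeq\Y$. (This is the argument of \cite[Lemmas 4.6 and 4.7]{bm}, with $L$ in place of $f$.)

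Finally, $L$ sends each indecomposable object of $\Z$ to an indecomposable object or to zero. Surjectivity therefore follows from Lemma~\ref{kernel-image}(b) and the Krull--Schmidt property of $\K_\W$.
\end{proof}

\section{Main Theorem}\label{sec-main}

Let $\U$ be support $\tau$-rigid, and take $\UU=\PP_\U$ in the previous two sections, so that $\W=J(\U)$. If $\T\amalg\U$ is support $\tau$-rigid, then $L\PP_\T$ is a $2$-term object of $\K_\W$. By Section~\ref{sec-two}, applied to $\W\simeq\module\Gamma$, it corresponds to an object of $\C(J(\U))$, which we denote by $\E_\U(\T)$.

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $t$, for all algebras at once. For $t=1$ the two sets are equal. Let $t>1$. In both kinds of sequence the last term is an indecomposable support $\tau$-rigid object, so it suffices to fix such an object $\U$ and compare the sequences ending in $\U$.

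By Lemma~\ref{dictionary}, the ordered support $\tau$-rigid objects $(\T_1,\dots,\T_{t-1},\U)$ correspond to the tuples $(\X_1,\dots,\X_{t-1})$ of pairwise non-isomorphic indecomposable objects of $\Z$, none in $\add\UU$, such that $\Hom(\X_i,\X_j[1])=0$ for all $i,j$. By Proposition~\ref{reduction}, the functor $L$ maps these bijectively to the $(t-1)$-tuples of pairwise non-isomorphic indecomposable $2$-term objects of $\K_\W$ with rigid sum. By Lemma~\ref{dictionary} for $\Gamma$, it follows that
$$(\T_1,\dots,\T_{t-1},\U)\longmapsto(\E_\U(\T_1),\dots,\E_\U(\T_{t-1}))$$
is a bijection onto the ordered support $\tau$-rigid objects of length $t-1$ in $\C(J(\U))$.

By induction, the latter are in bijection with the signed $\tau$-exceptional sequences of length $t-1$ in $\C(J(\U))$. By definition, appending $\U$ to these gives exactly the signed $\tau$-exceptional sequences of length $t$ ending in $\U$.
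\end{proof}

The proof is now complete. The two remarks below describe the bijection it produces.

\begin{remark}
The map $\E_\U$ agrees with the map of the same name in~\cite{bm}. To see this, note that if $\Y$ is $2$-term and $\Hom(\UU,\Y[1])=0$, then
$$H^0(L\Y)\simeq f(H^0(\Y)),$$
since both modules lie in $\W$ and represent $\Hom(H^0(\Y),\ )$ on $\W$. Let $\T$ be indecomposable and not in $\add\U$, with $\T\amalg\U$ support $\tau$-rigid. Recall that $L\PP_\T$ is indecomposable.

If $\T$ is a module outside $\Gen M$, then $f(\T)\neq0$, so $\E_\U(\T)=f(\T)$. Otherwise $H^0(\PP_\T)$ is in $\Gen M$, and $L\PP_\T\simeq Q[1]$ for some $Q$ in $\P(\W)$. Complete a minimal right $\add\UU$-approximation to a triangle $\RR\to\UU'\to\PP_\T\to$. The approximation is surjective on $H^0$, so $\RR$ is $2$-term. We have $\Hom(\UU,\RR[1])=0$ and $L\RR\simeq Q$, and therefore $\E_\U(\T)=f(H^0(\RR))[1]$.

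When $\U$ is a module, these are the formulas of \cite[Proposition 5.6]{bm}; see Proposition~3.7 and Definition~4.10 there. When $\U=P[1]$, the functor $f$ is the identity and $LP'$ is the largest factor of $P'$ lying in $P^\perp$. This gives the map of \cite[Proposition 5.11]{bm}.
\end{remark}

\begin{remark}\label{closed}
The recursion can be unwound. Write $L_\UU$ for $L$, and suppose that $\UU\amalg\VV$ is a rigid $2$-term object. By Lemma~\ref{reflect}, the subcategory $J(L_\UU\VV)$, formed inside $J(\UU)$, equals $J(\UU)\cap J(\VV)=J(\UU\amalg\VV)$. Since universal maps compose, we get $L_{L_\UU\VV}\circ L_\UU\simeq L_{\UU\amalg\VV}$. This recovers the composition rule for the maps $\E$ established in~\cite{bm2,bh}. It shows that the bijection of Theorem~\ref{main} is
$$(\T_1,\dots,\T_t)\longmapsto
\bigl(\E_{\T_2\amalg\dots\amalg\T_t}(\T_1),\ \E_{\T_3\amalg\dots\amalg\T_t}(\T_2),\ \dots,\ \E_{\T_t}(\T_{t-1}),\ \T_t\bigr).$$
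\end{remark}

\section{Examples}\label{sec-ex}

We recompute some values from \cite[Section 6]{bm}. The symbols $P_i$, $I_i$ and $S_i$ stand for the indecomposable projective, indecomposable injective and simple modules at a vertex $i$.

\subsection{Example 1}
Let $\Lambda$ be given by the quiver $1\rightleftarrows2$, with the path $1\to2\to1$ equal to zero. Take $\U=S_2$, so that $\UU=(P_1\to P_2)$ and $\W=\add I_1$. We have $\Hom(\UU,P_2[1])=0$, so we may take $\BB_{P_2}=P_2$, which gives $LP_2=f(P_2)=I_1$. Since $L\UU=0$, also $LP_1\simeq I_1$. The bijection therefore sends
$$(P_2,S_2)\mapsto(I_1,S_2)\qquad\text{and}\qquad(P_1[1],S_2)\mapsto(I_1[1],S_2).$$
Here $\eta_{P_1}\colon P_1\to I_1$ is neither injective nor surjective.

\subsection{Example 2}
Let $\Lambda$ be given by the quiver with arrows $1\to2$, $2\to3$ and $1\to3$, with the path $1\to2\to3$ equal to zero. Put $X=P_1/S_2$, and consider the ordered support $\tau$-tilting object $(X,I_2,P_1)$. The relevant presentations are $\PP_X=(P_2\to P_1)$ and $\PP_{I_2}=(P_3\to P_1)$.

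Reflection into $J(P_1)=P_1^\perp$ kills $P_1$ and fixes $P_3$, so it sends $\PP_{I_2}$ to $P_3[1]$. Reflection into $J(I_2\amalg P_1)=\add S_2$ kills $P_1$ and sends $P_2$ to $S_2$, so it sends $\PP_X$ to $S_2[1]$. By Remark~\ref{closed}, the corresponding signed $\tau$-exceptional sequence is $(S_2[1],P_3[1],P_1)$.

\end{document}
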